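# A short proof of the bijection between silting and AIR tilting subcategories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wei and Zhou proved that truncation gives a bijection from the contravariantly finite $(d+1)$-term silting subcategories to the AIR tilting subcategories of the $d$-extended heart. We give a short proof that uses only long exact Hom sequences and the truncation triangle. It quotes no result of silting theory and constructs no new $t$-structure or torsion pair. A single argument gives surjectivity, injectivity and a formula for the inverse.

## 1. The theorem

Let $\mathcal D$ be a triangulated category, and write $\operatorname{Ext}^i(X,Y)=\operatorname{Hom}(X,Y[i])$. We omit the last arrow of a triangle $Z\to Y\xrightarrow{f}X\to Z[1]$, and call $Z$ the *cocone* of $f$. For a class of objects $\mathcal X$, put
$$\mathcal X^\perp=\{Y\in\mathcal D:\operatorname{Ext}^{>0}(\mathcal X,Y)=0\},\qquad 
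\operatorname{Proj}\mathcal X=\{X\in\mathcal X:\operatorname{Ext}^1(X,\mathcal X)=0\}.$$
The class $\mathcal X^\perp$ is closed under extensions, direct summands and $[1]$. We call $\mathcal X$ *presilting* if $\mathcal X\subseteq\mathcal X^\perp$.

A morphism $f$ is *$\mathcal X$-epic* if $\operatorname{Hom}(W,f)$ is surjective for all $W\in\mathcal X$. A *right $\mathcal X$-approximation* is an $\mathcal X$-epic morphism with source in $\mathcal X$. The class $\mathcal X$ is *contravariantly finite* if every object of $\mathcal D$ is the target of such a morphism. The symbols $\operatorname{add}$, $\operatorname{thick}$ and $*$ have their usual meanings. Subcategories named $\mathcal P,\mathcal S,\mathcal M$ are full and closed under finite direct sums and direct summands.

**Setting.** Fix an integer $d\ge1$ and a presilting subcategory $\mathcal P$ such that $\mathcal P^\perp=\mathcal D^{\le0}$ for a $t$-structure $(\mathcal D^{\le0},\mathcal D^{\ge0})$ on $\mathcal D$. Put
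$$\mathcal K=\operatorname{thick}\mathcal P,\qquad \mathcal E=\mathcal D^{\le0}\cap\mathcal D^{\ge1-d}.$$
The category $\mathcal E$ is the *$d$-extended heart*. Let $H\colon\mathcal D^{\le0}\to\mathcal E$ be the truncation functor, denoted $H^{[-d+1,0]}$ in [WZ]. It is additive, and each $X\in\mathcal D^{\le0}$ lies in a triangle
$$N_X\to X\xrightarrow{\eta_X}HX,\qquad N_X\in\mathcal D^{\le-d}=\mathcal P^\perp[d].\tag{1}$$
Every morphism from $X$ to an object of $\mathcal E$ factors through $\eta_X$.

For classes $\mathcal Y$ and $\mathcal C$, a *$\mathcal Y$-resolution of $X_0$ in $\mathcal C$ of length $n$* is a sequence of triangles
$$X_{j+1}\to Y_j\to X_j\qquad(0\le j<n)\tag{2}$$
with all $Y_j\in\mathcal Y$ and $X_0,\dots,X_n\in\mathcal C$. For $\mathcal M\subseteq\mathcal E$, the class $\operatorname{Fac}_d\mathcal M$ consists of the objects that have an $\mathcal M$-resolution in $\mathcal E$ of length $d$. Trivial triangles show that $\mathcal M\subseteq\operatorname{Fac}_d\mathcal M$.

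The following definitions are those of [WZ].

- A subcategory $\mathcal S\subseteq\mathcal K$ is *$(d+1)$-term* if $\mathcal S\subseteq\mathcal P*\mathcal P[1]*\cdots*\mathcal P[d]$.
- It is *silting* if it is presilting and the smallest triangulated subcategory containing it is $\mathcal K$.
- A subcategory $\mathcal M\subseteq\mathcal E$ is *AIR tilting* if there is a contravariantly finite $(d+1)$-term subcategory $\mathcal S$ with $\mathcal M=\operatorname{add}H\mathcal S$ and $\mathcal S^\perp\cap\mathcal E=\operatorname{Fac}_d\mathcal M$.

**Theorem.** *The map $\mathcal S\mapsto\operatorname{add}H\mathcal S$ is a bijection from the $(d+1)$-term silting subcategories of $\mathcal K$ that are contravariantly finite in $\mathcal D$ to the AIR tilting subcategories of $\mathcal E$. Its inverse is*
$$\mathcal M\longmapsto\operatorname{Proj}\{X\in\mathcal D^{\le0}:HX\in\operatorname{Fac}_d\mathcal M\}.$$

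## 2. Previous work and what is new

For $d=1$, the bijection is due to Adachi, Iyama and Reiten [AIR] for finite-dimensional algebras, and to Angeleri Hügel, Marks and Vitória [AMV] for large modules over a ring. Iyama, Jørgensen and Yang [IJY] gave a version for subcategories. For arbitrary $d$ and finite-dimensional algebras, Gupta [G] related $(d+1)$-term silting complexes to torsion pairs in $\mathcal E$, and Zhou [Z] related them to $\tau_{[d]}$-tilting pairs.

The general bijection is the main theorem of Wei and Zhou [WZ, Theorem 2.8]. I know of no other proof in that generality. The later papers [HZ] and [LZ] quote the theorem or its supporting propositions from [WZ]. That proof passes through twelve lemmas and propositions, and it imports:

- the structure theory and partial order of silting subcategories [AI, IY];
- the existence of the $t$-structure associated with $\mathcal S$ [AMY];
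- the bijection between intervals of $t$-structures and $s$-torsion pairs [AET].

**The contribution of this paper is a proof that needs none of these three inputs.** The idea is to work in the class
$$\mathcal V=(\mathcal P\cup\mathcal S)^\perp .$$
Both "silting" and "AIR tilting" turn out to say that $\mathcal V$ has enough projectives and that these form $\mathcal S$. Since $\mathcal V$ can be read off from $\mathcal M$, injectivity needs no separate argument.

The proof also gives the inverse formula above. It does not use three standing assumptions of [WZ]: that $\mathcal P$ is contravariantly finite, that $\operatorname{Ext}^i(\mathcal P,\mathcal P)=0$ for $i\ll0$, and that the $t$-structure is non-degenerate.

The individual techniques are classical. Dimension shifting and the recovery of a tilting or silting subcategory as a class of Ext-projectives appear in [AR, AI, W]. The inclusion $\mathcal S^\perp\subseteq\mathcal P^\perp$ for silting $\mathcal S$ is well known [W, AMV]. Our proof that $\operatorname{Fac}_d\mathcal M\subseteq\mathcal S^\perp$ is that of [Z, Lemma 2.5], and versions of Lemma 2 occur in [WZ, HZ]. Everything we use is proved below.

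## 3. Two elementary lemmas

**Lemma 1.** *Let $\mathcal X$ be a class of objects of $\mathcal D$.*

*(i) Let $Z\to Y\xrightarrow{f}X$ be a triangle with $X,Y\in\mathcal X^\perp$. Then $Z\in\mathcal X^\perp$ if and only if $f$ is $\mathcal X$-epic.*

*(ii) For a resolution (2), an object $W$ and $i>0$,*
$$\operatorname{Ext}^i(W,X_0)\cong\operatorname{Ext}^{n+i}(W,X_n)\quad\text{if }\operatorname{Ext}^{>0}(W,\mathcal Y)=0,$$
$$\operatorname{Ext}^i(X_n,W)\cong\operatorname{Ext}^{n+i}(X_0,W)\quad\text{if }\operatorname{Ext}^{>0}(\mathcal Y,W)=0.$$

*(iii) If $\mathcal X$ is presilting and $K\in\operatorname{thick}\mathcal X$, then for all large $n$ we have $K[n]\in\mathcal X^\perp$ and $\operatorname{Ext}^n(K,\mathcal X^\perp)=0$.*

*Proof.* (i) For $W\in\mathcal X$, the long exact sequence gives $\operatorname{Ext}^1(W,Z)\cong\operatorname{coker}\operatorname{Hom}(W,f)$ and $\operatorname{Ext}^{>1}(W,Z)=0$.

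(ii) Apply $\operatorname{Hom}(W,-)$, respectively $\operatorname{Hom}(-,W)$, to each triangle. The connecting maps between positive degrees are isomorphisms.

(iii) The objects $K$ satisfying the conclusion include $\mathcal X$, and they are closed under shifts, extensions and direct summands. ∎

From now on, $\mathcal S$ is a $(d+1)$-term subcategory, and
$$\mathcal V=(\mathcal P\cup\mathcal S)^\perp=\mathcal D^{\le0}\cap\mathcal S^\perp,\qquad 
\mathcal T=\mathcal S^\perp\cap\mathcal E=\mathcal V\cap\mathcal E,\qquad 
\mathcal M=\operatorname{add}H\mathcal S.$$
The objects of $\mathcal S$ are iterated extensions of objects $P[j]$ with $P\in\mathcal P$ and $0\le j\le d$. Hence
$$\mathcal S\subseteq\mathcal P^\perp\qquad\text{and}\qquad\mathcal D^{\le-d}\subseteq\mathcal V.\tag{3}$$

**Lemma 2.** *Let $X\in\mathcal D^{\le0}$.*

*(i) $X\in\mathcal V$ if and only if $HX\in\mathcal T$.*

*(ii) The morphism $\eta_X$ is $\mathcal S$-epic, and $\operatorname{Hom}(P,\eta_X)$ is bijective for all $P\in\mathcal P$.*

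*Proof.* By (3), both $N_X$ and $N_X[1]$ lie in $\mathcal V$. As $\mathcal V$ is closed under extensions, triangle (1) gives (i). It also gives (ii), because $\operatorname{Hom}(\mathcal P\cup\mathcal S,N_X[1])=0$ and, since $d\ge1$, $\operatorname{Hom}(\mathcal P,N_X)=0$. ∎

## 4. Proof of the theorem

**Proposition.** *For a contravariantly finite $(d+1)$-term subcategory $\mathcal S$, the following are equivalent.*

*(a) $\mathcal S$ is silting.*

*(b) $\mathcal T=\operatorname{Fac}_d\mathcal M$.*

*(c) $\mathcal S\subseteq\mathcal V$, and every $X\in\mathcal V$ lies in a triangle $X'\to S\to X$ with $S\in\mathcal S$ and $X'\in\mathcal V$.*

*When these conditions hold, $\mathcal S=\operatorname{Proj}\mathcal V$.*

*Proof.* **(a) ⇒ (b).** Let $X_0\in\mathcal S^\perp$. By Lemma 1(i), successive right $\mathcal S$-approximations give $\mathcal S$-resolutions of $X_0$ in $\mathcal S^\perp$ of every length $n$. Let $P\in\mathcal P\subseteq\operatorname{thick}\mathcal S$ and $i>0$. By (3) and Lemma 1(ii),(iii),
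$$\operatorname{Ext}^i(P,X_0)\cong\operatorname{Ext}^{n+i}(P,X_n)=0\qquad\text{for large }n.$$
Thus $\mathcal S^\perp=\mathcal V$. In particular $\mathcal S\subseteq\mathcal V$, so $\mathcal M\subseteq\mathcal T$ by Lemma 2(i).

Now let $X\in\mathcal T$. A right $\mathcal S$-approximation $S\to X$ factors as $g\eta_S$, so $g\colon HS\to X$ is $\mathcal S$-epic. Its cocone $Z$ lies in $\mathcal S^\perp=\mathcal V$ by Lemma 1(i). The triangle $X[-1]\to Z\to HS$ shows that $Z\in\mathcal D^{\ge1-d}$, so $Z\in\mathcal T$. Performing this step $d$ times gives $X\in\operatorname{Fac}_d\mathcal M$.

Conversely, suppose $X_0$ has an $\mathcal M$-resolution in $\mathcal E$ of length $d$. For $S\in\mathcal S$ and $i>0$, Lemma 1(ii) and (3) give
$$\operatorname{Ext}^i(S,X_0)\cong\operatorname{Ext}^i(S,X_d[d])=0.$$
So $X_0\in\mathcal T$.

**(b) ⇒ (c).** We have $H\mathcal S\subseteq\operatorname{Fac}_d\mathcal M=\mathcal T$, so $\mathcal S\subseteq\mathcal V$ by Lemma 2(i).

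Let $X\in\mathcal V$. Then $HX\in\mathcal T=\operatorname{Fac}_d\mathcal M$, so some morphism $M\to HX$ with $M\in\mathcal M$ has its cocone in $\mathcal E\subseteq\mathcal P^\perp$. This morphism is $\mathcal P$-epic by Lemma 1(i). Choose $S'\in\mathcal S$ and a split epimorphism $HS'\to M$. The composite
$$u\colon S'\xrightarrow{\eta_{S'}}HS'\to M\to HX$$
is $\mathcal P$-epic, since each factor is. By Lemma 2(ii), $u=\eta_Xh$ for some $h\colon S'\to X$, and $h$ is again $\mathcal P$-epic.

Take a right $\mathcal S$-approximation $f\colon S\to X$. Since $h$ factors through $f$, the morphism $f$ is $(\mathcal P\cup\mathcal S)$-epic. By Lemma 1(i), its cocone lies in $(\mathcal P\cup\mathcal S)^\perp=\mathcal V$.

**(c) ⇒ (a), and the last assertion.** Since $\mathcal S\subseteq\mathcal V\subseteq\mathcal S^\perp$, the subcategory $\mathcal S$ is presilting and is contained in $\operatorname{Proj}\mathcal V$. If $X\in\operatorname{Proj}\mathcal V$, the triangle in (c) splits, so $X\in\mathcal S$. Hence $\mathcal S=\operatorname{Proj}\mathcal V$.

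Let $K\in\mathcal K$. By Lemma 1(iii) applied to $\mathcal P$, some shift $X_0$ of $K$ lies in $\mathcal D^{\le-d}\subseteq\mathcal V$, and $\operatorname{Ext}^{n+1}(X_0,\mathcal P^\perp)=0$ for some $n\ge1$. By (c), $X_0$ has an $\mathcal S$-resolution in $\mathcal V$ of length $n$. For every $V\in\mathcal V$, Lemma 1(ii) gives
$$\operatorname{Ext}^1(X_n,V)\cong\operatorname{Ext}^{n+1}(X_0,V)=0.$$
So $X_n\in\operatorname{Proj}\mathcal V=\mathcal S$. The triangles of the resolution now place $X_{n-1},\dots,X_0$, and hence $K$, in the smallest triangulated subcategory containing $\mathcal S$. ∎

*Proof of the Theorem.* The map is well defined by (a) ⇒ (b), and surjective by (b) ⇒ (a). If $\mathcal S$ is in its domain and has image $\mathcal M$, then the Proposition and Lemma 2(i) give
$$\mathcal S=\operatorname{Proj}\mathcal V=\operatorname{Proj}\{X\in\mathcal D^{\le0}:HX\in\operatorname{Fac}_d\mathcal M\}.$$
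This proves injectivity and the formula for the inverse. ∎

**Remark.** Many authors define silting by the condition $\operatorname{thick}\mathcal S=\mathcal K$. The proof covers both conventions. The step (a) ⇒ (b) uses generation only through $\mathcal P\subseteq\operatorname{thick}\mathcal S$, while (c) ⇒ (a) builds every object of $\mathcal K$ from $\mathcal S$ by shifts and cones alone.

## 5. Comparison with the original proof

Unattributed numbers in the middle column refer to [WZ].

| Step | Proof in [WZ] | Proof here |
|---|---|---|
| Well-definedness | Proposition 2.1 (from [AMY]), Lemmas 2.9–2.11, and an octahedral diagram in Proposition 2.12 | Lemma 1(i) and dimension shifting |
| Surjectivity | A contradiction argument with top cohomology (Lemma 2.14) and a separate silting criterion (Proposition 1.7), resting on [AI, AMY, IY] | Lift one morphism along $\eta_X$, then shift dimension |
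| Injectivity | The $t$-structure of $\mathcal S$ [AMY], its $s$-torsion pair, the interval bijection [AET], and the silting order [AI] | The equality $\mathcal S=\operatorname{Proj}\mathcal V$, already obtained from one split triangle |
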